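\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dive}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Aharonov-Bohm operators with varying pole in convex domains]{Aharonov-Bohm operators with varying pole in convex domains: uniqueness of the critical point of the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the first Dirichlet eigenvalue of an Aharonov-Bohm operator in a bounded convex planar domain, as a function of the position of the pole. If the circulation is neither integer nor half-integer, we prove that this function has exactly one critical point, a nondegenerate maximum. No symmetry or smoothness of the domain is required. The result follows from a magnetic counterpart of the strict log-concavity of the Dirichlet ground state: the ratio of the first two coefficients of the eigenfunction at the pole, suitably scaled, is a diffeomorphism of the domain onto the plane. For half-integer circulation we show that the maximum point is unique in every bounded simply connected domain.
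\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A solenoid of zero width, which crosses the plane at $a=(a_1,a_2)$ and carries the flux $2\pi\alpha$, acts on a charged particle through the vector potential
\[
A_a(x)=\alpha\,\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2},\qquad x\in\R^2\setminus\{a\}.
\]
Although the field vanishes away from the pole $a$, the spectrum of $(i\nabla+A_a)^2$ differs from that of the Laplacian when $\alpha\notin\Z$, see \cite{AB}. By gauge transformations and complex conjugation, it depends on $\alpha$ only through the distance from $\alpha$ to $\Z$. We therefore take $\alpha\in(0,\frac12]$.

Let $\Omega\subset\R^2$ be a bounded simply connected domain. For $a\in\Omega$, let $H^{1,a}_0(\Omega,\C)$ be the completion of $C^\infty_{\rm c}(\Omega\setminus\{a\},\C)$ for the norm $\|(i\nabla+A_a)\varphi\|_{L^2}$. By the Hardy inequality of \cite{LW}, it consists of the $\varphi\in H^1_0(\Omega,\C)$ with $\varphi/|x-a|\in L^2$. We denote by $\lambda_a$ the lowest eigenvalue of
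\begin{equation}\label{eq:E}
(i\nabla+A_a)^2\varphi=\lambda\varphi,\qquad \varphi\in H^{1,a}_0(\Omega,\C),
\end{equation}
and by $\lambda_\Omega$, $\varphi_\Omega$ the first eigenvalue and the positive normalized eigenfunction of the Dirichlet Laplacian. The eigenvalues of \eqref{eq:E} are continuous in $a$, and
\begin{equation}\label{eq:bd}
\lambda_a>\lambda_\Omega\ \text{ in }\Omega,\qquad \lambda_a\to\lambda_\Omega\ \text{ as }a\to\partial\Omega .
\end{equation}
The continuity and the limit are proved in \cite[Theorem 1.1]{BNNT}. The inequality is the diamagnetic one, which is strict because $\varphi_\Omega(a)>0$. Hence $a\mapsto\lambda_a$ attains its maximum in $\Omega$.

The study of the extremal and critical points of Aharonov-Bohm eigenvalues was started in \cite{NT,BNNT}, in connection with spectral minimal partitions. For $\alpha=\frac12$ it is shown in \cite{NT} that $\lambda_a$ is double at its maximum points. Later work has mainly concerned the behaviour near a given position of the pole. Simple eigenvalues are analytic in $a$ by \cite{Lena}, and their Taylor expansion for $\alpha=\frac12$ is described in \cite{AF1,AF2}. For $\alpha\ne\frac12$, their variation is estimated in \cite{AFNN} in terms of the vanishing order of the eigenfunction, and asymptotic expansions are obtained in \cite{FNS}. Multiple eigenvalues are treated in \cite{AN,AF3}.

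Much less is known about the function $a\mapsto\lambda_a$ as a whole. The case of the disk with $\alpha=\frac12$ is studied in \cite{A}, and there are numerical simulations for the square and a sector in \cite{BNNT}. We are not aware of a result that bounds the number of critical points for a general class of domains. Our first theorem determines this number for all convex domains.

\begin{Theorem}\label{t:main}
Let $\alpha\in(0,\frac12)$ and let $\Omega\subset\R^2$ be a bounded convex domain. Then $a\mapsto\lambda_a$ is real analytic in $\Omega$ and has exactly one critical point $a_*$. This point is the maximum, and the Hessian at $a_*$ is negative definite. For every $c\in(\lambda_\Omega,\lambda_{a_*})$, the set $\{a:\lambda_a=c\}$ is an analytic Jordan curve surrounding $a_*$.
\end{Theorem}

In particular $a_*$ is fixed by every symmetry of $\Omega$. In a rectangle, a regular polygon or an ellipse, the centre is thus the only critical point, for every $\alpha\in(0,\frac12)$. For the first eigenvalue, the theorem also gives the exact order of the variation estimated in \cite{AFNN}: it is one at every point except $a_*$, and two at $a_*$.

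We derive Theorem \ref{t:main} from a statement about the eigenfunction. Near the pole, a normalized eigenfunction associated with $\lambda_a$ has an expansion
\begin{equation}\label{eq:exp0}
\varphi_a(a+re^{it})=\beta_0\,r^\alpha+\beta_1\,r^{1-\alpha}e^{it}+O(r^{1+\alpha}).
\end{equation}
For $\alpha<\frac12$ we will see that $\lambda_a$ is simple and $\beta_0\neq0$. Identifying $\R^2$ with $\C$, we can then define the scale invariant quantity
\begin{equation}\label{eq:Gamma}
\Gamma(a)=\lambda_a^{\alpha-\frac12}\;\overline{\beta_1}\big/\overline{\beta_0}.
\end{equation}
By Lemma \ref{l:var}, it is a positive multiple of the gradient of the eigenvalue:
\begin{equation}\label{eq:grad}
\nabla_a\lambda_a=8\pi\alpha(1-\alpha)\,\beta_0\overline{\beta_1}=8\pi\alpha(1-\alpha)\,|\beta_0|^2\lambda_a^{\frac12-\alpha}\,\Gamma(a).
\end{equation}

\begin{Theorem}\label{t:diffeo}
Under the assumptions of Theorem \ref{t:main}, the map $\Gamma$ is a real analytic diffeomorphism of $\Omega$ onto $\R^2$.
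\end{Theorem}

If one formally sets $\alpha=0$, then $\Gamma$ becomes $\nabla\log\varphi_\Omega/(2\sqrt{\lambda_\Omega})$. Theorem \ref{t:diffeo} is therefore a counterpart, for a moving pole, of the log-concavity theorem of Brascamp and Lieb \cite{BL} in its strict form. For $\alpha>0$ we do not know whether the level curves in Theorem \ref{t:main} are convex.

The half-integer case is simpler, and there convexity is not needed.

\begin{Theorem}\label{t:half}
Let $\alpha=\frac12$ and let $\Omega$ be a bounded simply connected domain. There is exactly one point $a_*\in\Omega$ at which $\lambda_a$ is not simple. It is the only maximum point of $a\mapsto\lambda_a$, and this function is analytic and has no critical points in $\Omega\setminus\{a_*\}$.
\end{Theorem}

Our plan for Theorem \ref{t:diffeo} comes from the planar arguments of \cite{APP,CC}, where the nodal lines of a directional derivative are counted against its sign changes on a convex boundary. That count is not available here, because for $\alpha\ne\frac12$ the eigenfunctions are complex and no nodal line reaches the pole. We use instead the total variation of the phase along closed curves. We show that the phase of a function can be rearranged, without changing the modulus or raising the energy, so that this variation does not increase across an annulus.

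The rearrangement is obtained from the max-flow min-cut theorem; treating vortices by a transport problem is an idea that goes back to \cite{BCL}. It implies that $\lambda_a$ is simple, which was proved in \cite{HHN} in the presence of an axis of symmetry. Applied to singular solutions, it shows that a certain ratio of normal derivatives traces a convex curve, and this is the key step. A similar link between variation diminishing and convex curves appears in \cite{PS}.

Section \ref{s:local} contains the expansion at the pole and the first variation of the eigenvalue. The rearrangement is constructed in Section \ref{s:phase} and applied to normal derivatives in Section \ref{s:boundary}. Theorems \ref{t:main} and \ref{t:diffeo} are proved in Section \ref{s:global}, and Theorem \ref{t:half} in Section \ref{s:half}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item[-] $D_r(a)$ is the open disk of centre $a$ and radius $r$, and $\D=D_1(0)$.
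\item[-] $\Arg$ takes values in $(-\pi,\pi]$, and $\equiv$ denotes congruence modulo $1$.
\item[-] $\partial_e=e\cdot\nabla$, $\ \gamma_0=\alpha$, $\ \gamma_1=1-\alpha$, and $\omega=e^{-2\pi i\alpha}$.
\end{itemize}

\section{Local asymptotics and first variation}\label{s:local}

Write $z=x-a=re^{it}$ and replace $\varphi$ by $u=e^{-i\alpha t}\varphi$. Then $u$ is a function on the universal covering of $\Omega\setminus\{a\}$ which is multiplied by $\omega$ after each positive turn around $a$. We call such functions \emph{twisted}. If $u$ and $v$ are twisted, then $u\overline v$ is single valued.

Let $\mathcal H_a$ be the image of $H^{1,a}_0(\Omega,\C)$. Since $|(i\nabla+A_a)\varphi|=|\nabla u|$,
\[
Q(v):=\int_\Omega\big(|\nabla v|^2-\lambda_a|v|^2\big)\,dx\ge0\qquad\text{for all }v\in\mathcal H_a ,
\]
with equality exactly for the eigenfunctions associated with $\lambda_a$. We call the nonzero ones \emph{ground states}. A \emph{solution} is a twisted function satisfying $-\Delta v=\lambda_av$ in $\Omega\setminus\{a\}$. It is \emph{regular} if it has finite energy near $a$.

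By separation of variables, a regular solution is given near $a$ by a series
\begin{equation}\label{eq:series}
v=\sum_{j\in\Z}c_jJ_{|j-\alpha|}(\sqrt{\lambda_a}\,r)\,e^{i(j-\alpha)t}
=\beta_0(v)\,\overline z^{\,\alpha}+\beta_1(v)\,z^{1-\alpha}+O(r^{1+\alpha}),
\end{equation}
which may be differentiated. For ground states this is \eqref{eq:exp0}. The Bessel functions $J_{-\gamma_0}$ and $J_{-\gamma_1}$ provide two singular solutions
\[
S_0=z^{-\alpha}(1+O(r^2)),\qquad S_1=\overline z^{\,\alpha-1}(1+O(r^2)).
\]
We set $[v,w]=\lim_{r\to0}\int_{\partial D_r(a)}(\partial_rv\,\overline w-v\,\partial_r\overline w)$. If $v$ and $w$ are regular, orthogonality of the Fourier modes gives
\begin{equation}\label{eq:pair}
[v,w]=0,\qquad [v,S_j]=4\pi\gamma_j\,\beta_j(v),\quad j=0,1 .
\end{equation}

To move the pole we use a change of variables, as in \cite{Lena}. Fix $\xi\in C^\infty_{\rm c}(\Omega)$ equal to $1$ near $a$, and let $\Phi_h(x)=x+\xi(x)h$ for small $h\in\R^2$. Composition with $\Phi_h$ identifies $\mathcal H_{a+h}$ with $\mathcal H_a$, and turns the Rayleigh quotient into
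\[
R_h(v)=\frac{\int_\Omega|(D\Phi_h)^{-T}\nabla v|^2\det D\Phi_h\,dx}{\int_\Omega|v|^2\det D\Phi_h\,dx},\qquad v\in\mathcal H_a .
\]
The product of coefficients in the next lemma already occurs in the Pohozaev term of \cite[Lemma 2.4]{AFNN}.

\begin{Lemma}\label{l:var}
For every normalized ground state $u$,
\begin{equation}\label{eq:Rh}
R_h(u)=\lambda_a+8\pi\alpha(1-\alpha)\Re\big(h\,\overline{\beta_0(u)}\,\beta_1(u)\big)+O(|h|^2).
\end{equation}
If $\lambda_a$ is simple, the normalized ground states $u_{a+h}$ can be chosen so that $\lambda_{a+h}$, $u_{a+h}\circ\Phi_h\in\mathcal H_a$ and $\beta_j(u_{a+h})$ are real analytic in $h$. In this case $\nabla_a\lambda_a=8\pi\alpha(1-\alpha)\beta_0\overline{\beta_1}$.
\end{Lemma}

\begin{proof}
The linear term of $R_h(u)$ is $\int_\Omega F\cdot\nabla\xi\,dx$, where
\[
F=\big(|\nabla u|^2-\lambda_a|u|^2\big)h-2\Re(\partial_hu\,\nabla\overline u).
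\]
The equation gives $\dive F=0$ in $\Omega\setminus\{a\}$. So this term equals $-\int_{\partial D_r(a)}F\cdot n$ for all small $r$, where $n=z/r$. Now
\[
-F\cdot n=4\Re(hn\,\partial_zu\,\partial_z\overline u)+\lambda_a|u|^2\,h\cdot n,
\qquad
\partial_zu\,\partial_z\overline u=\frac{\alpha(1-\alpha)\overline{\beta_0}\beta_1}{z}+O(r^{2\alpha-1}),
\]
by \eqref{eq:series}. Letting $r\to0$ we obtain \eqref{eq:Rh}.

The two forms in $R_h$ are analytic in $h$, so analytic perturbation theory applies to a simple eigenvalue. Near $a$ the map $\Phi_h$ is a translation. Hence the coefficients $\beta_j$ can be read from the Fourier coefficients of $u_{a+h}\circ\Phi_h$ on a fixed small circle, and they are analytic as well. The formula for the gradient follows from \eqref{eq:Rh}.
\end{proof}

\section{Monotonicity of the phase variation}\label{s:phase}

Let $h:\R\to\C$ be continuous and twisted, that is $h(t+2\pi)=\omega h(t)$. Its \emph{phase variation} is
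\[
\Var(h)=\sup\ \frac1{2\pi}\sum_{i=1}^n\Big|\Arg\frac{h(t_i)}{h(t_{i-1})}\Big|,
\]
where the supremum is over all $t_0<\dots<t_n=t_0+2\pi$ at which $h\ne0$. We put $\Var(0)=0$. If $h=|h|e^{i\vartheta}$ is Lipschitz and has no zeros, then $\Var(h)=\frac1{2\pi}\int_0^{2\pi}|\vartheta'|\,dt$.

If $h_n\to h$ almost everywhere and $h$ is continuous, then $\Var(h)\le\liminf\Var(h_n)$. Indeed, the points $t_i$ may be taken in the set of convergence.

\subsection{Rearrangement of the phase}

A \emph{flow} on a finite graph is a real function on oriented edges which changes sign with the orientation. Its divergence at a vertex is the sum of its values on the outgoing edges.

\begin{Lemma}\label{l:flow}
Let $\phi$ be a flow on a finite graph with a distinguished vertex $o$. For $x\ne o$, let $b_x\in\R$ satisfy $b_x\equiv\dive\phi(x)$. Then there is a flow $\psi$ such that
\[
|\psi|\le|\phi|,\qquad \dive\psi(x)\equiv b_x\ \text{ for }x\ne o,\qquad \sum_{e\ni o}|\psi(e)|\le\sum_{x\ne o}|b_x| .
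\]
\end{Lemma}

\begin{proof}
For disjoint sets of vertices $R,R'$, let $c(R,R')$ be the sum of $|\phi|$ over the edges joining them. Let $B(R)=\sum_{x\in R}|b_x|$. Choose a set $S\not\ni o$ which maximizes $B(S)-c(S,S^c)$, and put $T=S^c$. Comparing $S$ with the empty set we get
\begin{equation}\label{eq:S}
c(S,T)\le B(S).
\end{equation}
For $x\in T\setminus\{o\}$ put $d_x=|b_x|+c(\{x\},S)$. Comparing $S$ with $S\cup R$ we get
\[
\sum_{x\in R}d_x\le c(R,T\setminus R)\qquad\text{for all }R\subset T\setminus\{o\}.
\]
By the max-flow min-cut theorem \cite{FF}, we can send the amount $d_x$ from each $x\in T\setminus\{o\}$ to $o$ along weighted simple paths in $T$, in such a way that the total weight on each edge $e$ is at most $|\phi(e)|$.

Let $b'_x$ be $b_x$ minus the flow $\phi$ from $x$ to $S$. Then $|b'_x|\le d_x$. Multiply the weights of the paths starting at $x$ by $b'_x/d_x$, and let $\psi$ be the resulting flow on the edges inside $T$. On all other edges let $\psi=\phi$.

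Then $|\psi|\le|\phi|$. Moreover $\dive\psi=\dive\phi$ on $S$, and $\dive\psi=b$ on $T\setminus\{o\}$. Each path meets $o$ only at its end, so
\[
\sum_{e\ni o}|\psi(e)|\le c(\{o\},S)+\sum_{x\in T\setminus\{o\}}d_x=c(S,T)+B(T\setminus\{o\}).
\]
The conclusion follows from \eqref{eq:S}.
\end{proof}

\begin{Lemma}\label{l:cyl}
Let $v(s,t)$ be a $C^1$ function on a strip $[s_0,s_1]\times\R$, twisted in $t$. Denote the two boundary lines by $L$ and $L'$, in either order. Assume that $v=|v|\Theta$ on $L$, where $\Theta$ is continuous, twisted and of modulus one. Then there is a twisted Lipschitz function $w$ on the strip such that
\begin{enumerate}
\item[(i)] $|w|=|v|$ everywhere, and $w=v$ on $L$;
\item[(ii)] $|\nabla w|\le|\nabla v|$ a.e.\ in the strip, and $|\partial_tw|\le|\partial_tv|$ a.e.\ on $L'$;
\item[(iii)] $\Var(w|_{L'})\le\Var(\Theta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a rectangular grid on the strip which is $2\pi$-periodic in $t$ and contains $L$ and $L'$. Extend $\Theta$ to a twisted function of modulus one on the vertices, with $v=|v|\Theta$. For an edge $e$ from $x$ to $y$, choose $\phi(e)\in[-\frac12,\frac12]$ with $\Theta(y)/\Theta(x)=e^{2\pi i\phi(e)}$. We do this periodically, and with opposite values on opposite edges. Thus $\phi$ is defined on the grid of the cylinder $[s_0,s_1]\times\R/2\pi\Z$. Its sum along the boundary of each cell is an integer.

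Consider the dual graph. Its vertices are the cells and one more vertex $o$, placed beyond $L'$. Its edges cross the edges of the grid that do not lie on $L$. We regard $\phi$ as a flow on this graph: the flow leaving a cell across an edge $e$ is $\phi(e)$, with $e$ oriented as the boundary of the cell. If a cell $x$ has an edge $e$ on $L$, put $b_x=-\phi(e)$. Otherwise put $b_x=0$. Then $b_x\equiv\dive\phi(x)$ and $\sum|b_x|\le\Var(\Theta)$.

Let $\psi$ be given by Lemma \ref{l:flow}, and set $\psi=\phi$ on $L$. The sum of $\psi-\phi$ along the boundary of a cell is an integer, and $\psi-\phi$ vanishes on $L$. So its sum along every closed path in the cylinder is an integer. Hence there is a periodic function $\Xi$ of modulus one on the vertices, equal to $1$ on $L$, with $\Xi(y)/\Xi(x)=e^{2\pi i(\psi(e)-\phi(e))}$. Put $w=\Xi v$. Since $|\psi|\le|\phi|\le\frac12$, on every edge
\begin{equation}\label{eq:edge}
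|w(y)-w(x)|^2=\big(|v(y)|-|v(x)|\big)^2+4|v(x)||v(y)|\sin^2\pi\psi(e)\le|v(y)-v(x)|^2 .
\end{equation}

Now let the mesh tend to zero. By \eqref{eq:edge}, the bilinear interpolants of these functions are uniformly Lipschitz. A subsequence converges uniformly to a function $w$, which satisfies (i). Summing \eqref{eq:edge}, after taking square roots, we see that the increment of $w$ along any coordinate segment is at most the integral over that segment of $|\partial_sv|$ or $|\partial_tv|$ respectively. This gives (ii).

On each grid, the sums in the definition of $\Var(w|_{L'})$ are at most $\sum_{e\subset L'}|\psi(e)|\le\Var(\Theta)$. The bound passes to the limit, which proves (iii).
\end{proof}

\subsection{Vanishing order of the ground state}

\begin{Proposition}\label{p:simple}
Let $\alpha\in(0,\frac12)$. Then $\beta_0(u)\ne0$ for every ground state $u$. Consequently $\lambda_a$ is simple for every $a\in\Omega$.
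\end{Proposition}

\begin{proof}
Suppose that $\beta_0(u)=0$. The numbers $|j-\alpha|$ are distinct. So by \eqref{eq:series}, after multiplying $u$ by a constant, there is $\gamma>\alpha$ such that $r^{-\gamma}u\to e^{\pm i\gamma t}$ in $C^1$ as $r\to0$.

Let $\rho$ be small. By density, there is $v\in\mathcal H_a$ which equals $u$ in $D_{2\rho}(a)$, is smooth away from $a$, vanishes near $\partial\Omega$, and satisfies $Q(v)\le\rho^{2\gamma+1}$. Extend $v$ by zero and take $R$ with $\overline\Omega\subset D_R(a)$. Apply Lemma \ref{l:cyl} on $\{\rho\le r\le R\}$, in the conformal coordinates $(\log r,t)$, with $L=\{r=R\}$ and $\Theta=e^{-i\alpha t}$.

Let $w$ be the resulting function, and write $\rho^{-\gamma}w|_{r=\rho}=h=|h|e^{i\vartheta}$. As $\rho\to0$, properties (i)--(iii) give
\[
|h|\to1\ \text{ in }C^1,\qquad|\vartheta'|\le\gamma+o(1),\qquad\int_0^{2\pi}|\vartheta'|\,dt\le2\pi\alpha .
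\]
Hence $\int_0^{2\pi}|h'|^2dt\le2\pi\alpha\gamma+o(1)$. Extend $w$ to $D_\rho(a)$ by $r^\gamma h(t)$. Then $w\in\mathcal H_a$ and
\[
\int_{D_\rho(a)}|\nabla w|^2dx=\frac{\rho^{2\gamma}}{2\gamma}\int_0^{2\pi}\big(\gamma^2|h|^2+|h'|^2\big)dt\le\big(\pi\gamma+\pi\alpha+o(1)\big)\rho^{2\gamma}.
\]
The corresponding integral for $u$ is $(2\pi\gamma+o(1))\rho^{2\gamma}$, and the $L^2$ terms on $D_\rho(a)$ are $O(\rho^{2\gamma+2})$. Outside $D_\rho(a)$ we have $|w|=|v|$ and $|\nabla w|\le|\nabla v|$. Therefore
\[
Q(w)\le-\big(\pi(\gamma-\alpha)+o(1)\big)\rho^{2\gamma}<0,
\]
a contradiction. So the linear functional $\beta_0$ is injective on the eigenspace.
\end{proof}

By Lemma \ref{l:var} and Proposition \ref{p:simple}, for $\alpha<\frac12$ the functions $\lambda_a$ and $\Gamma$ are real analytic in $\Omega$, and \eqref{eq:grad} holds.

\section{Estimates for the normal derivatives}\label{s:boundary}

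In this section and the next, $\alpha\in(0,\frac12)$ and $\Omega$ is bounded and convex. We fix $a\in\Omega$, a normalized ground state $u$, and a conformal map $f:\D\to\Omega$ with $f(0)=a$. On $\D\setminus\{0\}$ we use the coordinates $\zeta=e^{s+it}$.

We need the following classical facts, see \cite{Pom}. Since $\Omega$ is convex, $1/f'$ is bounded. Since $\Omega$ is Lipschitz, $f$ is H\"older continuous, so that
\begin{equation}\label{eq:holder}
|f'(\zeta)|\le C(1-|\zeta|)^{\sigma-1}
\end{equation}
for some $\sigma\in(0,\frac12)$, which we take irrational. Since $\partial\Omega$ is rectifiable, $f'$ has finite nonzero radial limits almost everywhere, and $\nu=\zeta f'/|f'|$ is the outer normal at $f(\zeta)$ for a.e.\ $\zeta\in\partial\D$.

\subsection{Regularity and phase variation on the boundary}

A \emph{Dirichlet solution} is a solution which has finite energy away from $a$ and zero trace on $\partial\Omega$. It may be singular at $a$.

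\begin{Lemma}\label{l:reg}
Let $U$ be a Dirichlet solution.
\begin{enumerate}
\item[(i)] $U\circ f$ is $C^1$ up to $\partial\D$. We put $N_U(t)=\partial_s(U\circ f)(0,t)$.
\item[(ii)] If $c\in\C$ and $\Im(cN_U)=0$ on an interval, then $\Im(cU)=0$ on the whole covering.
\end{enumerate}
Moreover, if $g:\Omega\to\D$ is a fixed conformal map, the normalized ground states satisfy
\begin{equation}\label{eq:unif}
|u_a|\le C(1-|g|)\quad\text{in }\Omega,\qquad\text{with $C$ independent of }a .
\end{equation}
\end{Lemma}

\begin{proof}
Near $\partial\Omega$, the function $|U|$ is continuous, vanishes on the boundary and satisfies $-\Delta|U|\le\lambda_a|U|$. Put $\varrho=|U|\circ f$, and suppose that $\varrho\le C|s|^\kappa$ on $\{-1\le s<0\}$ for some $\kappa\in[0,1)$. This holds for $\kappa=0$. By \eqref{eq:holder},
\[
-\Delta\varrho\le C|s|^{\kappa'-2},\qquad\kappa'=\kappa+2\sigma .
\]
We compare $\varrho$ with a multiple of $|s|^{\kappa'}$ if $\kappa'<1$, and with a multiple of $2|s|-|s|^{\kappa'}$ if $\kappa'>1$. This gives $\varrho\le C|s|^{\min(\kappa',1)}$. As $\sigma$ is irrational, the case $\kappa'=1$ does not occur in the iteration. After finitely many steps we reach $\varrho\le C|s|$, and so $|\Delta(U\circ f)|\le C|s|^{2\sigma-1}$. The Newtonian potential of a function with this bound is locally $C^1$. Thus (i) follows by odd reflection across $s=0$.

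For ground states, the inequality $-\Delta|u_a|\le\lambda_a|u_a|$ holds in all of $\Omega$, and $\lambda_a$ is bounded. So $|u_a|$ is bounded uniformly in $a$. The same iteration, with $g^{-1}$ in place of $f$, proves \eqref{eq:unif}.

In (ii), a branch of $\Im(cU)$ has zero Cauchy data on an arc. Its extension by zero across this arc of $\partial\Omega$ is a weak solution of $-\Delta v=\lambda_av$. It is therefore analytic, and it vanishes on an open set.
\end{proof}

\begin{Proposition}\label{p:bvar}
Let $U$ be a Dirichlet solution, and suppose that $U\circ f$ has no zeros on the line $\{s=s_0\}$, $s_0<0$. Then
\[
\Var(N_U)\le\Var\big((U\circ f)(s_0,\cdot)\big).
\]
\end{Proposition}

\begin{proof}
Put $v=U\circ f$. On the cylinder $\{s_0<s<0\}$ the form $Q$ becomes
\[
Q_0(w)=\iint\big(|\nabla w|^2-W|w|^2\big)\,ds\,dt,\qquad W=\lambda_a|\zeta f'|^2\in L^1 .
\]
The first twisted Dirichlet eigenvalue of the corresponding annulus in $\Omega$ is larger than $\lambda_a$, because a ground state cannot vanish on an open set. Hence there is $c>0$ such that
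\begin{equation}\label{eq:coerc}
Q_0(d)\ge c\iint|\nabla d|^2\,ds\,dt
\end{equation}
for every twisted $d$ which vanishes on both boundary lines.

Apply Lemma \ref{l:cyl} to $v$ on $[s_0,-\eps]\times\R$, with $L=\{s=s_0\}$ and $\Theta=v/|v|$. Let $w$ be the resulting function and let $h_\eps=w(-\eps,\cdot)$. Extend $w$ by $-\frac s\eps h_\eps(t)$ for $-\eps\le s\le0$. On this collar,
\[
\iint|\partial_sw|^2=\frac1\eps\int_0^{2\pi}|v(-\eps,t)|^2dt\le\iint|\partial_sv|^2,
\qquad
\iint|\partial_tw|^2\le\frac\eps3\int_0^{2\pi}|\partial_tv(-\eps,t)|^2dt=o(\eps).
\]
The last equality holds because $v$ is $C^1$ and vanishes on $s=0$. The terms with $W$ on the collar are $O(\eps^2)$. Thus $Q_0(w)\le Q_0(v)+o(\eps)$.

The difference $d=w-v$ vanishes on both boundary lines, and $v$ solves the equation. So $Q_0(d)=Q_0(w)-Q_0(v)$, and \eqref{eq:coerc} gives
\[
\int_0^{2\pi}|h_\eps(t)-v(-\eps,t)|^2dt\le\eps\iint|\partial_sd|^2=o(\eps^2).
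\]
It follows that $-h_\eps/\eps\to N_U$ in $L^2$, and almost everywhere along a sequence. Since $\Var(h_\eps)\le\Var(\Theta)$, we conclude by lower semicontinuity.
\end{proof}

\subsection{A convex curve}

We now construct a singular Dirichlet solution. Write $\beta_j=\beta_j(u)$ and put
\[
S=S_1-\frac{\gamma_1\overline{\beta_1}}{\gamma_0\overline{\beta_0}}\,S_0 .
\]
Then $[u,S]=0$ by \eqref{eq:pair}. By Green's formula, the smooth function $(-\Delta-\lambda_a)(\xi S)$ is orthogonal to $u$. Since $\lambda_a$ is simple, the Fredholm alternative provides a Dirichlet solution $P\in\xi S+\mathcal H_a$. By \eqref{eq:pair}, every regular solution $w$ satisfies
\begin{equation}\label{eq:wP}
[w,u]=0,\qquad[w,P]=4\pi\gamma_1\Big(\beta_1(w)-\frac{\beta_1}{\beta_0}\,\beta_0(w)\Big).
\end{equation}

Let $m=N_u$ and $p=N_P$. By Lemma \ref{l:reg}(ii), the open set $\mathcal O=\{t:m(t)\ne0\}$ is dense in $\R$. On $\mathcal O$ we define the $2\pi$-periodic function $q=p/m$. It is not constant on any interval, by the same lemma applied to $P-bu$, $b\in\C$.

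\begin{Proposition}\label{p:convex}
If $t_1<t_2<t_3<t_1+2\pi$ belong to $\mathcal O$, then $q(t_1),q(t_2),q(t_3)$ are the vertices of a nondegenerate, positively oriented triangle.
\end{Proposition}

\begin{proof}
Since $\alpha<\frac12$, the leading terms at the pole of $u$ and of $P-bu$ are $\beta_0\overline z^{\,\alpha}$ and $\overline z^{\,\alpha-1}$, for every $b\in\C$. On small circles $|\zeta|=\mathrm{const}$, these functions therefore have no zeros and have strictly monotone phases, with variations $\alpha$ and $1-\alpha$. Proposition \ref{p:bvar} yields
\begin{equation}\label{eq:two}
\Var(m)\le\alpha,\qquad\Var(p-bm)\le1-\alpha\quad\text{for all }b\in\C .
\end{equation}

\emph{Step 1: the phase of $m$.} For $t<t'<t+2\pi$ in $\mathcal O$, let $x(t,t')=\frac1{2\pi}\Arg\big(m(t')/m(t)\big)$. The two numbers $x(t,t')$ and $x(t',t+2\pi)$ have sum $\equiv-\alpha$. By \eqref{eq:two}, the sum of their moduli is at most $\alpha<\frac12$. So both lie in $[-\alpha,0]$, and their sum is $-\alpha$. It follows also that $x$ is additive on adjacent intervals within a period.

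If $x(t,t')=0$, then $m/m(t)$ is real on $(t,t')$. By Lemma \ref{l:reg}(ii), $u/m(t)$ is then real on the whole covering. This is impossible, as $\omega\notin\R$. The same applies to $x(t',t+2\pi)$. Hence
\begin{equation}\label{eq:x}
-\alpha<x(t,t')<0 .
\end{equation}

\emph{Step 2: the phase of $p-q(t_1)m$.} Write $q_i=q(t_i)$ and $m_i=m(t_i)$, and assume first that $q_2\ne q_1$ and $q_3\ne q_1$. Choose points $\tau\downarrow t_1$ with $q(\tau)\ne q_1$, and let $b=\frac12(q_1+q(\tau))$. Let $2\pi y_0,\dots,2\pi y_3$ be the principal arguments of the successive ratios of the values of $p-bm=m(q-b)$ at the points
\[
t_1,\quad\tau,\quad t_2,\quad t_3,\quad t_1+2\pi .
\]
Then $\sum y_i\equiv-\alpha$, and $\sum|y_i|\le1-\alpha$ by \eqref{eq:two}. The first ratio is $-m(\tau)/m_1$, so $|y_0|\to\frac12$. Along a subsequence the other three numbers converge, and their limits satisfy
\[
y_1+y_2+y_3\equiv\tfrac12-\alpha,\qquad|y_1|+|y_2|+|y_3|\le\tfrac12-\alpha .
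\]
This forces all three to lie in $[0,\frac12-\alpha]$. Since $b\to q_1$, the number $2\pi y_2$ is an argument of $m_3(q_3-q_1)/\big(m_2(q_2-q_1)\big)$. Together with \eqref{eq:x}, this gives
\begin{equation}\label{eq:angle}
\Arg\frac{q_3-q_1}{q_2-q_1}=2\pi\big(y_2-x(t_2,t_3)\big)\in(0,\pi).
\end{equation}

\emph{Step 3: injectivity.} Suppose that $q(t)=q(t')$ with $t<t'<t+2\pi$. Choose $t_1\in(t'-2\pi,t)\cap\mathcal O$ with $q(t_1)\ne q(t)$. Then \eqref{eq:angle} fails for the triple $t_1,t,t'$. So $q$ is injective on each period, and \eqref{eq:angle} holds for all triples.
\end{proof}

\section{Global behaviour of the eigenvalue}\label{s:global}

\subsection{Local invertibility of $\Gamma$}

A displacement of the pole is equivalent to a translation of the domain. We combine it with a dilation, chosen so that the eigenvalue is stationary.

\begin{Lemma}\label{l:w}
Let $e\in\R^2\setminus\{0\}$ and put
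\[
c=-\frac{\partial_e\lambda_a}{2\lambda_a},\qquad X(x)=e+c\,(x-a).
\]
There is a regular solution $w$ such that $w-X\cdot\nabla u$ tends to zero at $\partial\Omega$ and
\begin{equation}\label{eq:dG}
[w,P]=4\pi\gamma_1\,\beta_0\,\lambda_a^{\frac12-\alpha}\;\overline{\partial_e\Gamma(a)} .
\end{equation}
\end{Lemma}

\begin{proof}
Let a dot denote $\frac d{d\eps}$ at $\eps=0$, with the pole at $a+\eps e$. Let $v\in\mathcal H_a$ be the derivative of $u_{a+\eps e}\circ\Phi_{\eps e}$, which exists by Lemma \ref{l:var}. The derivative of $u_{a+\eps e}$ at a fixed point is $\dot u=v-\xi\,\partial_eu$. It satisfies
\[
(-\Delta-\lambda_a)\dot u=\dot\lambda\,u\quad\text{in }\Omega\setminus\{a\},
\]
and it has zero trace, so it tends to zero at $\partial\Omega$. We also have $(-\Delta-\lambda_a)(X\cdot\nabla u)=2c\lambda_au$. By the choice of $c$, the function $w=\dot u+X\cdot\nabla u$ is a solution.

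Near $a$ we have $w=v+c\,r\partial_ru$. Hence $w$ is regular, and $\beta_j(w)=\dot\beta_j+c\gamma_j\beta_j$. It follows that
\[
\frac1{\beta_0}\Big(\beta_1(w)-\frac{\beta_1}{\beta_0}\beta_0(w)\Big)
=\partial_e\Big(\frac{\beta_1}{\beta_0}\Big)+c\,(1-2\alpha)\frac{\beta_1}{\beta_0}
=\lambda_a^{\frac12-\alpha}\,\overline{\partial_e\Gamma}.
\]
Now \eqref{eq:dG} follows from \eqref{eq:wP}.
\end{proof}

\begin{Proposition}\label{p:local}
The differential of $\Gamma$ is invertible at every $a\in\Omega$.
\end{Proposition}

\begin{proof}
Suppose that $\partial_e\Gamma(a)=0$ for some $e\ne0$, and let $X$ and $w$ be as in Lemma \ref{l:w}. Then $[w,u]=[w,P]=0$.

In the disk, $X\cdot\nabla u$ becomes the derivative of $u\circ f$ along the bounded vector field $(X\circ f)/f'$. By Lemma \ref{l:reg}, the function $w\circ f$ is bounded near $\partial\D$. Its radial limit is a.e.\ equal to $Vm$, where
\[
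V=\Re\frac{X\circ f}{\zeta f'}=\frac{X\cdot\nu}{|f'|}\in L^\infty(\partial\D).
\]
Let $U$ be $u$ or $P$. Let $\eta$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and put $\eta_\eps(s)=\eta(-s/\eps)$. Apply Green's formula to $w$ and $\eta_\eps U$. As $[w,U]=0$, we obtain
\[
\iint(w\circ f)\,\overline{\big(2\eta_\eps'\,\partial_s(U\circ f)+\eta_\eps''\,U\circ f\big)}\,ds\,dt=0 .
\]
By dominated convergence, the left side tends to $-\int_0^{2\pi}Vm\overline{N_U}\,dt$ as $\eps\to0$. Therefore
\begin{equation}\label{eq:moments}
\int_0^{2\pi}V|m|^2\,dt=0,\qquad\int_0^{2\pi}V|m|^2q\,dt=0 .
\end{equation}

The field $X$ is either a nonzero constant or a nonzero multiple of $x-x_0$ for some $x_0\in\R^2$. Since $\Omega$ is convex, $\partial\Omega$ splits into two arcs, one of them possibly empty, with $X\cdot\nu\ge0$ on the first and $X\cdot\nu\le0$ on the second. Moreover $X\cdot\nu\ne0$ a.e.\ on some subarc. Let $I_+$ and $I_-$ be the corresponding disjoint arcs of $\partial\D$.

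As $\mathcal O$ is open and dense, the measures $V^\pm|m|^2dt$ are not both zero. By \eqref{eq:moments} they have the same mass, and $q$ has the same mean with respect to both. This mean belongs to the convex hull of $q(I_+\cap\mathcal O)$ and to that of $q(I_-\cap\mathcal O)$.

On the other hand, by Proposition \ref{p:convex}, finitely many values of $q$ taken in cyclic order are always the consecutive vertices of a strictly convex polygon. So the two convex hulls are disjoint, a contradiction.
\end{proof}

\subsection{The pole approaching the boundary}

\begin{Proposition}\label{p:proper}
Let $r_a=|f'(0)|$ be the conformal radius of $\Omega$ at $a$. Then
\[
r_a^{1-2\alpha}\,|\beta_1/\beta_0|\to1\qquad\text{as }a\to\partial\Omega .
\]
In particular $|\Gamma(a)|\to\infty$.
\end{Proposition}

\begin{proof}
Fix a conformal map $g:\Omega\to\D$. Put $y=g(x)$, $b=g(a)$ and $\delta=1-|b|^2$. We may take $\zeta=f^{-1}(x)=(y-b)/(1-\overline by)$, so that
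\begin{equation}\label{eq:mob}
1-|\zeta|^2=\delta\,\frac{1-|y|^2}{|1-\overline by|^2}.
\end{equation}
In this coordinate $u=\tilde\beta_0\overline\zeta^{\,\alpha}+\tilde\beta_1\zeta^{1-\alpha}+O(|\zeta|^{1+\alpha})$, with $|\tilde\beta_j|=r_a^{\gamma_j}|\beta_j|$. We have to show that $|\tilde\beta_1/\tilde\beta_0|\to1$.

Let $k_j(\rho)=(\rho^{-\gamma_j}-\rho^{\gamma_j})/(2\gamma_j)$ and $t=\arg\zeta$. The function $k_j(|\zeta|)e^{i(j-\alpha)t}$ is twisted and harmonic, and it vanishes on $\partial\Omega$. Green's formula gives
\begin{equation}\label{eq:rep}
\frac{2\pi\tilde\beta_j}{\lambda_a\delta}=\int_\Omega\big(ue^{i\alpha t}\big)\,e^{-ijt}\,\frac{k_j(|\zeta|)}\delta\,dx,\qquad j=0,1 .
\end{equation}

Consider a sequence of poles along which $b\to b_*\in\partial\D$. Then $r_a\to0$, and $\zeta\to-b_*$ locally uniformly in $\Omega$. By \eqref{eq:bd}, the functions $|u|$ form a minimizing sequence for $\lambda_\Omega$, so $|u|\to\varphi_\Omega$ in $L^2$.

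By interior estimates, a subsequence of the single valued functions $ue^{i\alpha t}$ converges locally uniformly to a solution $u_*$ of $-\Delta u_*=\lambda_\Omega u_*$ with $|u_*|=\varphi_\Omega$. Writing $u_*=\varphi_\Omega e^{i\vartheta}$, the real part of the equation gives $\nabla\vartheta=0$. So $\vartheta$ is constant.

We pass to the limit in \eqref{eq:rep}. On $\{|\zeta|<\frac12\}$ we have $|u|\le C\delta$ by \eqref{eq:unif}, and $|f'|\le Cr_a$ by Koebe's distortion theorem. This region therefore contributes $O(r_a^2)$.

On the rest of $\Omega$ we have $k_j(|\zeta|)\le C(1-|\zeta|^2)$. By \eqref{eq:unif}, \eqref{eq:mob} and the inequality $|1-\overline by|\ge1-|y|$, the integrand is uniformly bounded there. Since $k_j(\rho)\sim\frac12(1-\rho^2)$ as $\rho\to1$, the right side of \eqref{eq:rep} converges to
\[
\frac12\,e^{i\vartheta}\big(-\overline{b_*}\big)^j\int_\Omega\varphi_\Omega\,\frac{1-|y|^2}{|1-\overline{b_*}y|^2}\,dx .
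\]
The modulus of this limit is positive and independent of $j$. Hence $|\tilde\beta_1/\tilde\beta_0|\to1$. The last assertion follows because $\alpha<\frac12$ and $\lambda_a\to\lambda_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diffeo}]
By Propositions \ref{p:local} and \ref{p:proper}, the analytic map $\Gamma:\Omega\to\R^2$ is a proper local diffeomorphism. It is therefore a covering map. Since $\Omega$ is connected and $\R^2$ is simply connected, it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{eq:grad} and Theorem \ref{t:diffeo}, the only critical point is $a_*=\Gamma^{-1}(0)$. By \eqref{eq:bd} it is the maximum point. The Hessian at $a_*$ is a positive multiple of $D\Gamma(a_*)$. It is thus invertible, and hence negative definite.

By the Morse lemma, the level sets close to the maximum are Jordan curves around $a_*$. For $c>\lambda_\Omega$ the set $\{\lambda_a\ge c\}$ is compact and contains no other critical point. So the gradient flow carries these curves onto all the other level sets.
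\end{proof}

\section{The case of half-integer circulation}\label{s:half}

For $\alpha=\frac12$ we have $\omega=-1$, and the eigenspace is spanned by real twisted functions. The local facts in the first two steps below are essentially known, see \cite{HHOO,NT,AF3}. We include the short arguments.

\begin{proof}[Proof of Theorem \ref{t:half}]
\emph{Step 1.} Let $u$ be a real ground state, so that $\beta_1(u)=\overline{\beta_0(u)}$. Suppose that $\beta_0(u)=0$. By \eqref{eq:series}, at least three nodal arcs start from $a$. Away from $a$, the nodal set is a locally finite graph with no endpoints. So it contains either a closed curve or a curve that tends to $\partial\Omega$ in both directions.

Such a curve separates the simply connected domain $\Omega$. The restriction of $u$ to one side, extended by zero, is again a ground state, which contradicts analyticity. Hence $\beta_0$ is an injective $\R$-linear map from the real eigenspace to $\C$, and the multiplicity is at most two.

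\emph{Step 2.} By Lemma \ref{l:var}, the linear term of $R_h(u)$ is $2\pi\Re\big(h\,\overline{\beta_0(u)}^{\,2}\big)$. If $\lambda_a$ is simple, it is therefore analytic near $a$ and has nonzero gradient.

If $\lambda_a$ is double, then $\beta_0$ is onto $\C$. On normalized ground states, the linear term takes both a value $\le-c|h|$ and a value $\ge c|h|$, for some $c>0$ independent of $h$. By first order perturbation theory, for small $h\ne0$ the first eigenvalue with pole $a+h$ is smaller than $\lambda_a$, and the second is larger. So the set $Z$ of poles at which $\lambda_a$ is double is discrete, and each of its points is a strict local maximum. It is closed in $\Omega$ by continuity of the eigenvalues.

\emph{Step 3.} Consider the ascending gradient flow of $\lambda_a$ in $\Omega\setminus Z$. By \eqref{eq:bd}, every trajectory stays in a compact subset of $\Omega$. As there are no critical points outside $Z$, it accumulates at a point of $Z$.

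Each $z\in Z$ has arbitrarily small invariant neighbourhoods, namely the components of the sets $\{\lambda_a>\lambda_z-\eps\}$ that contain $z$. Hence every trajectory converges to a point of $Z$, in finite or infinite time. The basins of attraction, each with its point of $Z$ included, are open and disjoint, and they cover $\Omega$. Since $\Omega$ is connected, $Z$ consists of a single point $a_*$. By Step 2 the maximum cannot be attained elsewhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. Abatangelo, \emph{Multiple Aharonov-Bohm eigenvalues: the case of the first eigenvalue on the disk}, Asymptot. Anal. (2019).

\bibitem{AF1} L. Abatangelo, V. Felli, \emph{Sharp asymptotic estimates for eigenvalues of Aharonov-Bohm operators with varying poles}, Calc. Var. Partial Differential Equations 54 (2015), 3857--3903.

\bibitem{AF2} L. Abatangelo, V. Felli, \emph{On the leading term of the eigenvalue variation for Aharonov-Bohm operators with a moving pole}, SIAM J. Math. Anal. 48 (2016), 2843--2868.

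\bibitem{AF3} L. Abatangelo, V. Felli, \emph{Bifurcation of double eigenvalues for Aharonov-Bohm operators with a moving pole}, arXiv:2410.23917.

\bibitem{AFNN} L. Abatangelo, V. Felli, B. Noris, M. Nys, \emph{Estimates for eigenvalues of Aharonov-Bohm operators with varying poles and non-half-integer circulation}, arXiv:1706.05247.

\bibitem{AN} L. Abatangelo, M. Nys, \emph{On multiple eigenvalues for Aharonov-Bohm operators in planar domains}, arXiv:1707.04416.

\bibitem{APP} A. Acker, L. E. Payne, G. Philippin, \emph{On the convexity of level lines of the fundamental mode in the clamped membrane problem, and the existence of convex solutions in a related free boundary problem}, Z. Angew. Math. Phys. 32 (1981), 683--694.

\bibitem{AB} Y. Aharonov, D. Bohm, \emph{Significance of electromagnetic potentials in the quantum theory}, Phys. Rev. 115 (1959), 485--491.

\bibitem{BNNT} V. Bonnaillie-No\"el, B. Noris, M. Nys, S. Terracini, \emph{On the eigenvalues of Aharonov-Bohm operators with varying poles}, Anal. PDE 7 (2014), 1365--1395.

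\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BCL} H. Brezis, J.-M. Coron, E. H. Lieb, \emph{Harmonic maps with defects}, Comm. Math. Phys. 107 (1986), 649--705.

\bibitem{CC} X. Cabr\'e, S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) 4 (1998), 1--10.

\bibitem{FNS} V. Felli, B. Noris, G. Siclari, \emph{On Aharonov-Bohm operators with multiple colliding poles of any circulation}, arXiv:2406.09942.

\bibitem{FF} L. R. Ford, D. R. Fulkerson, \emph{Flows in Networks}, Princeton University Press, 1962.

\bibitem{HHOO} B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, M. P. Owen, \emph{Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non simply connected domains}, Comm. Math. Phys. 202 (1999), 629--649.

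\bibitem{HHN} B. Helffer, T. Hoffmann-Ostenhof, N. Nadirashvili, \emph{Periodic Schr\"odinger operators and Aharonov-Bohm Hamiltonians}, Mosc. Math. J. 3 (2003), 45--61.

\bibitem{LW} A. Laptev, T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108, Birkh\"auser, 1999, 299--305.

\bibitem{Lena} C. L\'ena, \emph{Eigenvalues variations for Aharonov-Bohm operators}, J. Math. Phys. 56 (2015), 011502.

\bibitem{NT} B. Noris, S. Terracini, \emph{Nodal sets of magnetic Schr\"odinger operators of Aharonov-Bohm type and energy minimizing partitions}, Indiana Univ. Math. J. 59 (2010), 1361--1403.

\bibitem{PS} G. P\'olya, I. J. Schoenberg, \emph{Remarks on de la Vall\'ee Poussin means and convex conformal maps of the circle}, Pacific J. Math. 8 (1958), 295--334.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\end{thebibliography}

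\end{document}
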